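\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,fullpage}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{empt}[prop]{}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{ntn}[prop]{Notation}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{prop}

\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
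\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RG}{\mathbb{R}\underline{\Gamma}^{\dag}}
\newcommand{\LD}[1]{\smash{\underrightarrow{LD}}^{\mathrm{b}}_{\Q,\mathrm{#1}}}
\newcommand{\sat}[1]{\langle #1\rangle}
\newcommand{\Spf}{\mathrm{Spf}\,}
\renewcommand{\sp}{\mathrm{sp}}
\newcommand{\hdag}{{}^{\dag}}

\begin{document}

\title{Quasi-unipotent arithmetic $\D$-modules from generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Caro proved that isocrystals with potentially $\Sigma$-unipotent monodromy belong to a
class of overholonomic complexes which is stable under Grothendieck's six operations and
base change. We give a short proof. We close the class of log-extendable isocrystals under
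operations already known to preserve coherence. The K\"unneth formula and relative duality
then reduce all other stability properties to the generators, where an alteration and a
Koszul complex suffice. Overholonomicity is a consequence of the construction instead of
one of its ingredients.
\end{abstract}

\tableofcontents
\bigskip

Fix a complete discrete valuation ring $\V$ of mixed characteristic $(0,p)$ with perfect
residue field, and a subgroup $\Sigma$ of $\Z_p/\Z$ containing no class of a $p$-adic
Liouville number. Extending work of Kedlaya \cite{Ked07}, Shiho \cite{Shi10} defined
$\Sigma$-unipotent monodromy for an overconvergent isocrystal along a strict normal crossing
divisor, and related it to logarithmic extensions. Such isocrystals need not have a Frobenius
structure, so the stability theorem of \cite{CT12} for tensor products does not apply to them.

The main result of \cite{Car18} is that they nevertheless fit into a six functor formalism.
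The complexes with potentially $\Sigma$-unipotent monodromy generate a class of overholonomic
complexes, called quasi-$\Sigma$-unipotent, which is stable under the six operations and base
change. This is Theorem \ref{main} below. The proof in \cite{Car18} starts from all overcoherent
complexes and cuts them down through an infinite tower of subcategories. To show that the
isocrystals survive, it uses the overholonomicity theorem \cite[2.3.13]{CT12}, the devissage
theorem \cite[3.5.6]{Car12}, and a series of stability properties of potentially
$\Sigma$-unipotent complexes. The construction has been adapted to other bases in
\cite{Car19,Car21,Car26}.

We work in the opposite direction. Coherence is preserved by cones, direct factors, realizable
pushforwards and the Berthelot--Kashiwara equivalence, so any class of coherent complexes can be
closed under these operations. Duality, local cohomology, base change and \emph{external} tensor
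products commute with them. Stability can therefore be tested on generators
(Theorem \ref{criterion}). Our generators are the complexes built locally from log isocrystals
on normal crossing pairs. They are stable under external products because a product of normal
crossing pairs is again one. Their duals are computed by a Koszul complex, and their local
cohomology by de Jong's theorem.

The proof of Theorem \ref{main} needs neither the tower, nor the two theorems just quoted, nor
any stability property of overcoherent or potentially $\Sigma$-unipotent complexes. Apart from
the basic formalism it rests on four earlier results, all also used in \cite{Car18}: Shiho's
extension theorem, the comparison isomorphism \cite[2.2.9]{CT12}, de Jong's theorem, and descent
along an alteration, which we need only for the constant coefficient. No result of \cite{Car18}
is used. We also recover the abstract stability theorem of that paper (Corollary \ref{tower}) and
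the existence of stable coefficients which contain the $F$-isocrystals and have potentially
unipotent monodromy (Theorem \ref{frob}). We do not recover its assertion that there is always a
\emph{largest} stable class between two given ones; Remark \ref{max} gives a counterexample.

Testing the six operations on generators is a familiar method for constructible motives
\cite{Ayo07,CD19}. For arithmetic $\D$-modules, the closest earlier work besides \cite{Car18} is
\cite[\S 11]{Car19}, where a second construction of stable coefficients makes more use of external
products. Lemma \ref{realizable} is known (see \cite{Car18,Car19}). In Lemma \ref{koszul}, the
duality formula comes from \cite{Car09b}, and the residue triangle is in the spirit of
\cite[\S 1.1]{CT12} and \cite[\S 3.5]{Car12}; we prove both directly. Passing to the thick
subcategory generated by objects with Frobenius structure is an idea of Abe \cite{Abe18}.

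\subsection*{Notation and convention}

The letters $\W,\W'$ denote $\V$-algebras which are complete discrete valuation rings of mixed
characteristic with perfect residue field. Formal schemes are $p$-adic, smooth, separated and
quasi-compact over some $\W$. The special fiber of $\PP$ is written $P$, and a subvariety of $P$
is a reduced locally closed subscheme. Divisors may be empty. We write $\widetilde\Sigma$ for the
inverse image of $\Sigma$ in $\Z_p$.

A subcategory is \emph{thick} if it is strictly full, triangulated and stable under direct factors.
The symbol $\simeq$ denotes an isomorphism up to a locally constant shift. Such shifts do not affect
membership in a thick subcategory.

\section{Stable data of coefficients}

\subsection{Cohomological operations}

\begin{empt}
Let $\LD{qc}(\PP)\supset\LD{coh}(\PP)$ be Berthelot's categories of quasi-coherent and coherent
complexes of $\widehat{\D}^{(\bullet)}_{\PP}$-modules. We omit the superscript $(\bullet)$ on objects.
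Coherence is local on $\PP$, the second category is thick in the first, and passing to the limit
identifies it with $D^{\mathrm b}_{\mathrm{coh}}(\D^\dag_{\PP,\Q})$
(\cite[4.2.4]{Ber02}, \cite[\S 2]{Car16}). Through this equivalence a coherent complex $\E$ has a
support, and a dual $\DD\E$ with the same support. The functor $\DD$ is an involution and commutes
with restriction to open subsets \cite{Vir00}.
\end{empt}

\begin{empt}
\label{formalism}
On quasi-coherent complexes we have the functors $f^!$ and $f_+$ for $f\colon\PP'\to\PP$, the
completed derived tensor product $\otimes$ over $\O_\PP$, the local cohomology $\RG_Y$ along a
subvariety $Y$, and the base change $\E\mapsto\E_{\W'}$. For a divisor $T$ one has
$(\hdag T)=\RG_{P\setminus T}$. We put
$\E\boxtimes\FF:=\mathrm{pr}_1^!\E\otimes\mathrm{pr}_2^!\FF$.
Besides the transitivity of $f^!$ and $f_+$, we use the following standard facts.
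\begin{enumerate}
\item[(a)] We have $f^!\O_\PP\simeq\O_{\PP'}$, $f^!(\E\otimes\FF)\simeq f^!\E\otimes f^!\FF$, and the
projection formula $f_+(\E'\otimes f^!\E)\simeq f_+\E'\otimes\E$
(\cite[2.1.9]{Car15a}, \cite[2.1.4]{Car04}).

\item[(b)] Local cohomology has localization and Mayer--Vietoris triangles, and
\begin{gather*}
\RG_Y\E\cong\RG_Y\O_\PP\otimes\E,\qquad \RG_Y\RG_{Y'}\cong\RG_{Y\cap Y'},\\
f^!\RG_Y\cong\RG_{f^{-1}Y}f^!,\qquad \RG_Yf_+\cong f_+\RG_{f^{-1}Y}
\end{gather*}
(\cite[2.2]{Car04}, \cite[\S 4, 5.2.8]{Car16}). By construction, $\RG_Y\E$ lies in the thick
subcategory generated by the $(\hdag T)\E$. The complexes $\RG_Y\O_\PP$ are coherent
(\cite{Ber96}, \cite[3.5.3]{Car16}).

\item[(c)] The K\"unneth formula $(f\times\mathrm{id})_+(\E'\boxtimes\FF)\simeq f_+\E'\boxtimes\FF$ holds.
It combines the projection formula with flat base change along a projection
(see \cite[\S 4]{Abe14}, \cite[proof of 5.4.6]{Car16}, \cite[\S 7]{Car19}).

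\item[(d)] Base change preserves coherence and commutes with $f^!$, $f_+$, $\otimes$ and $\RG_Y$
(for $f_+$ see \cite[2.4.2]{Ber02}; the rest follows from the definitions).

\item[(e)] If $f$ is proper, then $f_+$ preserves coherence and commutes with $\DD$
(\cite[4.3]{Ber02}, \cite{Vir04}). If $u\colon\ZZ\hookrightarrow\PP$ is a closed immersion, then $u_+$
and $u^!$ are quasi-inverse equivalences between coherent complexes on $\ZZ$ and coherent complexes
on $\PP$ supported in $Z$ (Berthelot--Kashiwara, \cite[5.3.6]{Car16}).
\end{enumerate}
Let $\gamma=(f,\mathrm{id})\colon\PP'\hookrightarrow\PP\times\PP'$ be the graph of $f$. For $\E$ on
$\PP$ and $\FF$ on $\PP'$, (a) and (b) give
\begin{equation}
\label{graph}
f^!\E\otimes\FF\simeq\gamma^!\,\RG_{\gamma(P')}(\E\boxtimes\FF).
\end{equation}
\end{empt}

A morphism of formal schemes is \emph{realizable} if it is an immersion followed by a proper morphism.

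\begin{lem}
\label{realizable}
\begin{enumerate}
\item Let $\iota\colon\PP'\hookrightarrow\PP''$ be an immersion and $S\subset P'$ a subset which is closed
in $P''$. Then $\iota_+$ and $\iota^!$ are quasi-inverse equivalences between the categories of
coherent complexes supported in $S$, and they commute with $\DD$.
\item Let $g\colon\PP'\to\PP$ be realizable and $\E$ a coherent complex on $\PP'$ whose support is
proper over $P$. Then $g_+\E$ is coherent and $\DD g_+\E\cong g_+\DD\E$.
\end{enumerate}
\end{lem}

\begin{proof}
1) By \ref{formalism}(e) we may assume that $\iota$ is open. If $\E$ is coherent and supported in $S$,
then $\iota_+\E$ restricts to $\E$ on $\PP'$ and to $0$ on $\PP''\setminus S$. It is therefore coherent,
and its limit is the extension by zero of that of $\E$. The assertions follow, since $\DD$ is local.

2) Write $g=\pi\iota$ with $\iota\colon\PP'\hookrightarrow\PP''$ an immersion and $\pi$ proper. The
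support of $\E$ is proper over $P$, hence closed in $P''$. Apply 1) to $\iota$ and \ref{formalism}(e)
to $\pi$.
\end{proof}

\subsection{Construction of stable data from generators}

\begin{dfn}
\label{data}
Following \cite{Car18}, a \emph{data of coefficients} $\fA$ assigns a full subcategory $\fA(\PP)$ of
$\LD{coh}(\PP)$ to every $\W$ and every formal scheme $\PP$ over $\W$. We take these subcategories to
be closed under isomorphisms. We call $\fA$ \emph{saturated} if:
\begin{enumerate}
\item[(S1)] each $\fA(\PP)$ is thick;
\item[(S2)] $g_+\E\in\fA(\PP)$ whenever $g\colon\PP'\to\PP$ is realizable and $\E\in\fA(\PP')$ has
proper support over $P$;
\item[(S3)] $u^!\E\in\fA(\ZZ)$ whenever $u\colon\ZZ\hookrightarrow\PP$ is a closed immersion and
$\E\in\fA(\PP)$ is supported in $Z$.
\end{enumerate}
In the language of \cite{Car18}, these are stability under devissages and direct factors, stability
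under realizable pushforwards, and the property $BK^!$. We call $\fA$ \emph{stable} if it is saturated,
contains every $\O_\PP$, and is stable under local cohomological functors, all extraordinary pullbacks,
base change, tensor products and duals.

By \ref{formalism}(e) and Lemma \ref{realizable}, $\LD{coh}$ is saturated. Hence every data $\fG$ lies
in a smallest saturated data $\sat\fG$, the intersection of those containing it.
\end{dfn}

\begin{ntn}
Let $\fA$ and $\fF$ be data of coefficients. We write $\fA^\vee$ for the data of coherent complexes
whose dual is in $\fA$. We write $(\fA:\fF)$ for the data of coherent complexes $\E$ on $\PP/\W$ such that
\[
\RG_Y(\E_{\W'}\boxtimes\FF)\in\fA(\PP_{\W'}\times\QQ)
\]
for every $\W\to\W'$, every $\QQ$ over $\W'$, every $\FF\in\fF(\QQ)$ and every subvariety $Y$ of the
special fiber of $\PP_{\W'}\times\QQ$.
\end{ntn}

\begin{lem}
\label{key}
If $\fA$ is saturated, then so are $\fA^\vee$ and $(\fA:\fF)$, for any $\fF$.
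\end{lem}

\begin{proof}
For $\fA^\vee$ this follows from Lemma \ref{realizable}. For $(\fA:\fF)$, condition (S1) holds because
$\RG_Y((-)_{\W'}\boxtimes\FF)$ is a triangulated functor. Let $\E\in(\fA:\fF)$ and let $g$, resp.\ $u$,
be as in (S2), resp.\ (S3). Then $g_+\E$, resp.\ $u^!\E$, is coherent. Put
$h=g_{\W'}\times\mathrm{id}_\QQ$ and $v=u_{\W'}\times\mathrm{id}_\QQ$. By \ref{formalism},
\begin{align*}
\RG_Y\big((g_+\E)_{\W'}\boxtimes\FF\big)&\simeq h_+\,\RG_{h^{-1}Y}(\E_{\W'}\boxtimes\FF),\\
\RG_Y\big((u^!\E)_{\W'}\boxtimes\FF\big)&\simeq v^!\,\RG_{v(Y)}(\E_{\W'}\boxtimes\FF).
\end{align*}
On the right, $h_+$ and $v^!$ are applied to objects of $\fA$ supported in the inverse image of the
support of $\E$. As $h$ is realizable and $v$ is a closed immersion, (S2) and (S3) for $\fA$ show that
the results are in $\fA$.
\end{proof}

\begin{thm}
\label{criterion}
Let $\fG$ be a data of coefficients which contains every $\O_\PP$ and is stable under base change and
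$\boxtimes$. Suppose that $\DD\E$ and all $\RG_Y\E$ belong to $\sat\fG$ for every $\E\in\fG$. Then
$\sat\fG$ is stable.
\end{thm}

\begin{proof}
Put $\fA=\sat\fG$. We apply Lemma \ref{key} and the minimality of $\fA$ three times.

First, $\fG\subset\fA^\vee$. Hence $\fA\subset\fA^\vee$, which is stability under duals.

Second, $\fG\subset(\fA:\fG)$ by hypothesis, so $\fA\subset(\fA:\fG)$. Thus
$\RG_Y(\E\boxtimes\FF)\in\fA$ for $\E\in\fA$ and $\FF\in\fG$.

Third, exchange the two factors. Since $\fG$ is stable under base change, we get $\fG\subset(\fA:\fA)$,
and so $\fA\subset(\fA:\fA)$. In other words, $\RG_Y(\E_{\W'}\boxtimes\FF)\in\fA$ for all $\E,\FF$ in $\fA$.

Taking $\FF=\O_{\Spf\W'}$ gives stability under base change and local cohomology. By \eqref{graph} and
(S3), we also have $f^!\E\otimes\FF\in\fA$ for every $f$. The case $\FF=\O_{\PP'}$ gives extraordinary
pullbacks, and the case $f=\mathrm{id}$ gives tensor products.
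\end{proof}

\subsection{Overholonomicity and complements}

\begin{empt}
\label{overhol}
Let $\fB_{\mathrm{div}}$ be the data of the complexes $(\hdag T)\O_\PP$. As in \cite[1.3]{Car18}, let
$S(\fF,\fA)$ be the data of coherent $\E$ such that $f^!\E_{\W'}\otimes\FF\in\fA$ for every $\W\to\W'$,
every smooth $f\colon\PP'\to\PP_{\W'}$ and every $\FF\in\fF(\PP')$. A complex is \emph{overholonomic
after any base change} if it lies in all the data
\[
\mathfrak H_0=S(\fB_{\mathrm{div}},\LD{coh}),\qquad
\mathfrak H_{i+1}=\mathfrak H_i\cap S(\fB_{\mathrm{div}},\mathfrak H_i^\vee).
\]
Such complexes are in particular overcoherent.

\emph{Every object of a stable data $\fB$ is overholonomic after any base change.} Indeed,
$\fB\subset S(\fB_{\mathrm{div}},\fB)\subset\mathfrak H_0$. If $\fB\subset\mathfrak H_i$, then
$\fB=\fB^\vee\subset\mathfrak H_i^\vee$, and hence $\fB\subset\mathfrak H_{i+1}$.
\end{empt}

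The next corollary is not used later. It contains \cite[1.4.12]{Car18} and the assertions of
\cite[1.4.15]{Car18} about $T_{\min}$.

\begin{cor}
\label{tower}
Let $\fB_{\mathrm{div}}\subset\fD\subset\fC$ be data of coefficients, with $\fC$ saturated and $\fD$
stable under extraordinary pullbacks, base change and tensor products. Suppose that $\fD$ is almost
stable under duals: every data which contains $\fD$ and satisfies (S1) and (S2) contains $\fD^\vee$.
\begin{enumerate}
\item The data $\sat\fD$ is stable. It is the smallest stable data $T_{\min}(\fD,\fC)$ between $\fD$
and $\fC$, which is thus independent of $\fC$.
\item Put $T_0=S(\fD,\fC)$, $\widetilde T_i=S(\fD,T_i\cap T_i^\vee)$ and
$T_{i+1}=S(\widetilde T_i,\widetilde T_i)$. Then $T(\fD,\fC)=\bigcap_iT_i$ is also a stable data between
$\fD$ and $\fC$.
\end{enumerate}
\end{cor}

\begin{proof}
1) The data $\fD$ is stable under $\boxtimes$ and under $(\hdag T)=(\hdag T)\O_\PP\otimes-$. So for
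$\E\in\fD$ we have $\RG_Y\E\in\sat\fD$ by \ref{formalism}(b), and $\DD\E\in\sat\fD$ by almost stability.
Apply Theorem \ref{criterion}.

2) Let $\fA$ be saturated, and let $\fF$ contain every $\O_\PP$ and be stable under extraordinary
pullbacks and the $(\hdag T)$. Then $S(\fF,\fA)=(\fA:\fF)$. The inclusion $\supset$ follows from
\eqref{graph}. The inclusion $\subset$ follows from \ref{formalism}(b) and
$(\hdag T)(\E\boxtimes\FF)\cong\mathrm{pr}_1^!\E\otimes(\hdag T)\mathrm{pr}_2^!\FF$.
This data is saturated by Lemma \ref{key}. By its definition it is contained in $\fA$ and stable under
local cohomology, base change and $-\boxtimes\O_{\PP'}$. By \eqref{graph} it is then stable under
extraordinary pullbacks. It contains $\fD$ if $\fF=\fD\subset\fA$.

We check inductively that this applies to each $T_i$ and $\widetilde T_i$, and that they contain $\fD$.
This is so for $T_0$. If it is so for $T_i$, then $T_i\cap T_i^\vee$ is saturated and contains
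$\sat\fD=\sat\fD^\vee$, so it is so for $\widetilde T_i$. Since $\fD$ is stable under $\boxtimes$ and
base change, $\widetilde T_i=(T_i\cap T_i^\vee:\fD)$ is preserved by $\RG_Y(-\boxtimes\FF)$ for
$\FF\in\fD$. Hence $\fD\subset(\widetilde T_i:\widetilde T_i)=T_{i+1}$, which completes the induction.

Finally $T_{i+1}\subset\widetilde T_i\subset T_i\cap T_i^\vee$ and
$T_{i+1}\otimes T_{i+1}\subset\widetilde T_i$. So the intersection is also stable under duals and
tensor products.
\end{proof}

\section{Grothendieck's six operations over couples}

We recall in what sense a stable data $\fB$ is stable under the six operations. A \emph{frame}
$(Y,X,\PP)$ consists of a formal scheme $\PP$ realizable over $\Spf\W$, a closed subvariety $X\subset P$
and an open $Y\subset X$. Let $\fB(Y,\PP)$ be the category of those $\E\in\fB(\PP)$ with $\E\cong\RG_Y\E$.
A morphism $\theta\colon(Y',X',\PP')\to(Y,X,\PP)$ is a morphism $f\colon\PP'\to\PP$ with $f(X')\subset X$
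and $f(Y')\subset Y$. If $\PP'$ is immersed in a proper $\QQ$, then $f$ factors through $\QQ\times\PP$.
Thus $f$ is an immersion followed by a proper smooth morphism. The six operations are
\[
\DD_Y=\RG_Y\DD,\quad -\otimes-[-\dim P],\quad \theta^!=\RG_{Y'}f^!,\quad
\theta^+=\DD_{Y'}\theta^!\DD_Y,\quad \theta_+=f_+,\quad \theta_!=\DD_Y\theta_+\DD_{Y'},
\]
the last two being defined when $X'\to X$ is proper. Each is a composite of operations listed in
Definition \ref{data}, so each preserves $\fB$.

When $X'\to X$ is proper and $Y'\to Y$ is an isomorphism, $\theta^!$ and $\theta_+$ are quasi-inverse
equivalences on overcoherent complexes. This is \cite[4.2.3]{Car15b} for proper $f$, and
Lemma \ref{realizable}.1 reduces us to that case. The equivalences restrict to $\fB$. Comparing two
frames inside their product, we see that $\fB(Y,\PP)$ depends only on the couple $(Y,X)$, and only on
$Y$ when $X$ is proper.

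\section{Coefficients generated by log isocrystals}

\subsection{\texorpdfstring{$\Sigma$}{Sigma}-unipotent monodromy and elementary complexes}

\begin{empt}
\label{log}
A \emph{normal crossing pair} $(Y,X)$ in $\PP$ consists of a smooth closed subvariety $X\subset P$ and
the complement $Y$ of a strict normal crossing divisor $Z$ of $X$. A \emph{$\Sigma$-log isocrystal} on it
is a locally free convergent log isocrystal $G$ on $(X,Z)$ whose exponents, that is, the eigenvalues of
its residues, lie in $\widetilde\Sigma$. As $\widetilde\Sigma$ is a group containing $\Z$, these objects
are stable under tensor products, duals, twists by components of $Z$, and pullbacks by morphisms of
pairs (see \cite[1.1.3]{CT12}). We write $j^\dag G$ for the induced overconvergent isocrystal on $(Y,X)$.
By Shiho's theorem \cite[3.16--17]{Shi10}, every overconvergent isocrystal on $(Y,X)$ with
$\Sigma$-unipotent monodromy is of this form.

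Suppose that $Z=X\cap T$ for a divisor $T$ of $P$, as is the case locally on $\PP$. The functor $\sp_+$
of \cite{Car09a} gives a coherent $\widehat\D^{(\bullet)}_\PP(T)$-module
\[
\M(G):=\sp_+(j^\dag G)\in\LD{qc}(\PP),\qquad \RG_Y\M(G)\cong\M(G).
\]
If $(X,Z)$ lifts to $(\X,\ZZ)$, with $u\colon\X\hookrightarrow\PP$, we view $G$ as a locally projective
$\O_{\X,\Q}$-module of finite type with a logarithmic connection, and then $\M(G)=u_+(G(\hdag Z))$. The
construction commutes with restriction to open subsets and with base change. By
\cite[1.4.5, 3.1.5, 3.1.8]{Car15a},
\begin{equation}
\label{sp}
\M(G)\otimes\M(H)\simeq\M(G\otimes H),\qquad \RG_{Y'}f^!\M(G)\simeq\M(a^*G),
\end{equation}
where $f\colon\PP'\to\PP$ induces a morphism $a\colon(Y',X')\to(Y,X)$ of pairs of this kind.
\end{empt}

\begin{empt}
\label{local}
Let $\X$ be affine with coordinates $t_1,\dots,t_d$, let $\ZZ_i=V(t_i)$ and
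$\ZZ=\ZZ_1\cup\dots\cup\ZZ_r$. Write $\O=\O_{\X,\Q}$ and $\D=\D^\dag_{\X,\Q}$. Put
$\vartheta_i=t_i\partial_i$ for $i\le r$ and $\vartheta_i=\partial_i$ for $i>r$. For a $\Sigma$-log
isocrystal $G$, let $\K(G)$ be the Koszul complex, in degrees $-d,\dots,0$, of the commuting left
$\D$-linear endomorphisms
\[
\rho_i(A\otimes g)=A\vartheta_i\otimes g-A\otimes\vartheta_ig
\]
of $\D\otimes_\O G$. This is the logarithmic Spencer resolution of $G$ with scalars extended to $\D$.
Its terms are locally projective of finite type. The complex $\K(G(\ZZ))$ computes the direct image of
$G$ under $(\X,\ZZ)\to\X$ (\cite[\S\S 4--5]{Car09b}, in particular 5.24).

The comparison theorem \cite[2.2.9]{CT12} says that this direct image is isomorphic to $G(\hdag Z)$,
provided that no exponent is a positive integer and that no exponent or difference of exponents is a
Liouville number. The exponents of $G(n\ZZ)$ are those of $G$ minus $n$. Therefore
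\begin{equation}
\label{CT}
G(\hdag Z)\cong\K(G(n\ZZ))\qquad\text{for } n\gg0 .
\end{equation}
In particular, in the situation of \ref{log}, the limit of $\M(G)$ is $\D^\dag_{\PP,\Q}$-coherent. A
coherent $\widehat\D^{(\bullet)}_\PP(T)$-module with this property lies in $\LD{coh}(\PP)$
\cite[3.5.4]{Car16}. So $\M(G)$ is coherent.
\end{empt}

\begin{dfn}
Let $(Y,X)$ be a normal crossing pair in $\PP$. A complex $\E\in\LD{qc}(\PP)$ is \emph{elementary along
$(Y,X)$} if $\PP$ is covered by open subsets $\U$, on which $Z$ is cut out by a divisor, such that
$\E|\U$ lies in the thick subcategory generated by the $\M(G)$, for $G$ a $\Sigma$-log isocrystal on
$(Y\cap U,X\cap U)$.

Such a complex is coherent. It satisfies $\E\cong\RG_Y\E$, because $\RG_{P\setminus X}\E$ and $\RG_Z\E$
vanish locally. We denote by $\fE_\Sigma$ the data of complexes which are elementary along some pair.
It contains every $\O_\PP$ and, by Shiho's theorem, the isocrystals with $\Sigma$-unipotent monodromy.
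\end{dfn}

\begin{lem}
\label{elementary}
\begin{enumerate}
\item Let $f\colon\PP'\to\PP$ induce a morphism $(Y',X')\to(Y,X)$ of normal crossing pairs. If $\E$ is
elementary along $(Y,X)$, then $\RG_{Y'}f^!\E$ is elementary along $(Y',X')$.
\item The data $\fE_\Sigma$ is stable under base change and $\boxtimes$.
\end{enumerate}
\end{lem}

\begin{proof}
Being elementary along a given pair is a local condition, and the functors involved are triangulated.
So 1) and stability under base change reduce to the case of $\M(G)$, recalled in \ref{log}. Likewise
\eqref{sp} shows that the complexes elementary along a given pair are stable under $\otimes$. Now let
$\E_i$ be elementary along $(Y_i,X_i)$ for $i=1,2$. Then $(Y_1\times Y_2,X_1\times X_2)$ is a normal
crossing pair, and by \ref{formalism}(b)
\[
\E_1\boxtimes\E_2\cong
\RG_{Y_1\times Y_2}\mathrm{pr}_1^!\E_1\otimes\RG_{Y_1\times Y_2}\mathrm{pr}_2^!\E_2 .
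\]
Both factors are elementary along this pair by 1).
\end{proof}

\begin{lem}
\label{koszul}
Keep the notation of \ref{local}.
\begin{enumerate}
\item We have $\DD\K(G)\cong\K(G^\vee(\ZZ))$.
\item Let $i\le r$ and let $v\colon\ZZ_i\hookrightarrow\X$ be the inclusion. Then $G_i=G/t_iG$ is a
$\Sigma$-log isocrystal on $\ZZ_i$, with poles along the other $\ZZ_j$, $j\le r$. If $R$ is the residue
of $G$ along $\ZZ_i$, then
\[
\mathrm{Cone}\big(\K(t_iG)\to\K(G)\big)\cong v_+\,\mathrm{Cone}\big(1+R\colon\K(G_i)\to\K(G_i)\big).
\]
\end{enumerate}
\end{lem}

\begin{proof}
1) The dual of a Koszul complex, shifted by $d$, is the Koszul complex of the transposed maps. On
$\mathcal{H}om_\D(\D\otimes_\O G,\D)=G^\vee\otimes_\O\D$, the transpose of $\rho_i$ is
$\varphi\otimes A\mapsto\varphi\otimes\vartheta_iA+\vartheta_i\varphi\otimes A$. We return to left
modules by the anti-involution of $\D$ which fixes $\O$ and sends $\partial_i$ to $-\partial_i$. It sends
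$\vartheta_i$ to $-\vartheta_i-\epsilon_i$, where $\epsilon_i=1$ for $i\le r$ and $\epsilon_i=0$
otherwise. The transpose becomes
\[
A\otimes\varphi\longmapsto-\big(A\vartheta_i\otimes\varphi-A\otimes(\vartheta_i-\epsilon_i)\varphi\big).
\]
Up to sign, this is the map $\rho_i$ attached to $G^\vee(\ZZ)=(t_1\cdots t_r)^{-1}G^\vee$.

2) The $\vartheta_j$ with $j\ne i$ act on $G_i$ and commute with $R$, the endomorphism induced by
$\vartheta_i$. The convergence condition, a bound on divided powers of the logarithmic derivations,
passes to the quotient $G_i$. The residues of $G$ have locally constant characteristic polynomials, so
the exponents of $G_i$ are exponents of $G$.

Right multiplication by $t_i$ is injective on $\D$, and $G$ is locally projective. Hence
$\K(t_iG)\to\K(G)$ is injective. Its cokernel is the Koszul complex of the $\rho_j$ on
\[
(\D/\D t_i)\otimes_\O G\cong v_+\big(\D^\dag_{\ZZ_i,\Q}\otimes_{\O_{\ZZ_i,\Q}}G_i\big),
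\]
where we use that $\D/\D t_i$ is the transfer bimodule of $v$. The $\rho_j$ with $j\ne i$ give
$v_+\K(G_i)$. Finally $At_i\partial_i=A\partial_it_i-A\equiv-A$ modulo $\D t_i$, so $\rho_i$ acts as
$-(1+R)$.
\end{proof}

\begin{prop}
\label{dual}
If $\E\in\fE_\Sigma(\PP)$, then $\DD\E\in\sat{\fE_\Sigma}(\PP)$.
\end{prop}

\begin{proof}
Let $\E$ be elementary along $(Y,X)$, and let $Z_1,\dots,Z_s$ be the components of $Z$. For
$I\subset\{1,\dots,s\}$ put $Z_I=\bigcap_{i\in I}Z_i$, with $Z_\emptyset=X$, and
$Y_I=Z_I\setminus\bigcup_{j\notin I}Z_j$. The $(Y_I,Z_I)$ are normal crossing pairs, and the $Y_I$
stratify $X$. As $\DD\E$ is supported in $X$, it is an iterated extension of the $\RG_{Y_I}\DD\E$. It
suffices to show that $\RG_{Y_I}\DD\E$ is elementary along $(Y_I,Z_I)$.

This is a local question. We may thus assume that $\E=\M(G)$, and that $(X,Z)$ lifts to $(\X,\ZZ)$ as in
\ref{local}, with $u\colon\X\hookrightarrow\PP$. Let $\mathcal T$ be the thick subcategory generated by
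the $\M(H)$, where $H$ is a $\Sigma$-log isocrystal on some $(Y_J,Z_J)$. The functor $\RG_{Y_I}$ fixes
such a generator if $J=I$ and kills it otherwise. So it suffices to show that $\DD\M(G)\in\mathcal T$.

We claim that $u_+\K(H)\in\mathcal T$ for every $\Sigma$-log isocrystal $H$ on $(Y,X)$, and we argue by
induction on $r$. For $n\gg0$, we have $u_+\K(H(n\ZZ))\cong\M(H)\in\mathcal T$ by \eqref{CT}. This
settles the case $r=0$. In general, $H\subset H(n\ZZ)$ is a finite composite of inclusions
$t_iH'\subset H'$. By Lemma \ref{koszul}.2 and the induction hypothesis on $\ZZ_i$, the cone of each
map $u_+\K(t_iH')\to u_+\K(H')$ is in $\mathcal T$. The claim follows.

By \eqref{CT}, \ref{formalism}(e) and Lemma \ref{koszul}.1, we have
$\DD\M(G)\cong u_+\K(G^\vee((1-n)\ZZ))$ for $n\gg0$. This lies in $\mathcal T$ by the claim.
\end{proof}

\subsection{Alterations and potentially \texorpdfstring{$\Sigma$}{Sigma}-unipotent monodromy}

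\begin{empt}
\label{alteration}
Let $Y\subset P$ be a smooth integral subvariety with closure $X$. A \emph{good alteration} of $Y$
consists of a morphism $f\colon\PP'\to\PP$ and a normal crossing pair $(Y',X')$ in $\PP'$, with $X'$
integral, such that:
\begin{enumerate}
\item[(i)] $f$ is an immersion followed by a proper smooth morphism;
\item[(ii)] $f$ induces a projective, surjective, generically finite and \'etale morphism
$a\colon X'\to X$, and $Y'=a^{-1}(Y)$.
\end{enumerate}
Condition (i) holds for every morphism of frames. By de Jong's theorem \cite[4.1]{dJ96}, good
alterations exist with $X'$ quasi-projective and $f$ the projection
$\widehat{\mathbb P}^N\times\PP\to\PP$.

Call $Y$ \emph{divisorial} if moreover $Y=X\setminus T$ for a divisor $T$ of $P$. The complement of a
nonempty affine open in a connected component of $P$ is a divisor. Hence every subvariety has a finite
stratification by divisorial ones. Likewise every smooth integral subvariety has a finite open cover all
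of whose nonempty intersections are divisorial.

We use descent in the following form: \emph{for a good alteration of a divisorial $Y$, with $f$ proper and
smooth, $\RG_Y\O_\PP$ is a direct factor of $f_+\RG_{Y'}f^!\O_\PP$.} This is the case of the constant
isocrystal in \cite[5.3.1 and its proof]{Car11}.
\end{empt}

\begin{lem}
\label{descent}
Let $\fA$ be saturated and $\E\in\LD{qc}(\PP)$. Let $Y$ be divisorial. If
$\RG_{Y'}f^!\E\in\fA(\PP')$ for some good alteration of $Y$, then $\RG_Y\E\in\fA(\PP)$.
\end{lem}

\begin{proof}
Write $f=\pi\iota$ as in (i). The complex $\RG_{Y'}\pi^!\O_\PP$ is coherent and supported in $X'$, which
is proper over $P$. By Lemma \ref{realizable}.1, $\pi_+\RG_{Y'}\pi^!\O_\PP\cong f_+\RG_{Y'}f^!\O_\PP$, so
$\RG_Y\O_\PP$ is a direct factor of the latter. Tensoring with $\E$ and using the projection formula, we
find that $\RG_Y\E$ is a direct factor of $f_+\RG_{Y'}f^!\E$. We conclude by (S2) and (S1).
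\end{proof}

\begin{prop}
\label{localcoh}
If $\E\in\fE_\Sigma(\PP)$, then $\RG_Y\E\in\sat{\fE_\Sigma}(\PP)$ for every subvariety $Y$ of $P$.
\end{prop}

\begin{proof}
Let $\E$ be elementary along $(Y_0,X_0)$. Since $\E\cong\RG_{Y_0}\E$, we may assume $Y\subset Y_0$. By the
localization triangles we may assume that $Y$ is divisorial. A good alteration of $Y$ then maps $(Y',X')$
to $(Y_0,X_0)$. So $\RG_{Y'}f^!\E$ is elementary by Lemma \ref{elementary}.1, and Lemma \ref{descent} applies.
\end{proof}

\begin{dfn}
\label{pot}
We recall the notions of \cite[3.2]{Car18}. An overcoherent isocrystal $\E\cong\RG_Y\E$ on a smooth
subvariety $Y\subset P$ has \emph{potentially $\Sigma$-unipotent monodromy} if each component of $Y$ has a
good alteration for which $\RG_{Y'}f^!\E$ is an isocrystal with $\Sigma$-unipotent monodromy on $(Y',X')$.
An overcoherent complex $\E$ has \emph{potentially $\Sigma$-unipotent monodromy} if $P$ has a smooth
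stratification $(P_i)$ such that the cohomology objects of each $\RG_{P_i}\E$, for the canonical
t-structure on $P_i$, are isocrystals of this kind. When $\Sigma=0$ we omit it from the terminology.

In \cite{Car18} these objects are also required to be overholonomic after any base change. The next
theorem shows that this is automatic.
\end{dfn}

\subsection{Quasi-unipotence and semistable reduction}

\begin{thm}
\label{main}
The data $\sat{\fE_\Sigma}$ is stable and contains all complexes with potentially $\Sigma$-unipotent
monodromy. Consequently there is a smallest stable data containing these complexes, the data of
\emph{quasi-$\Sigma$-unipotent} complexes of \cite[3.3.1]{Car18}. It is stable under devissages, direct
factors, local cohomological functors, realizable pushforwards, extraordinary pullbacks, base change,
tensor products and duals, and its objects are overholonomic after any base change.
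\end{thm}

\begin{proof}
By Lemma \ref{elementary} and Propositions \ref{dual} and \ref{localcoh}, Theorem \ref{criterion} applies
to $\fE_\Sigma$. So $\fB=\sat{\fE_\Sigma}$ is stable.

A complex with potentially $\Sigma$-unipotent monodromy is an iterated extension of shifts of
isocrystals as in Definition \ref{pot}. It suffices to treat one such isocrystal $\E\cong\RG_Y\E$, with
$Y$ integral. By definition $Y$ has a good alteration $f$ such that $\RG_{Y'}f^!\E$ is elementary, and so
lies in $\fB$. By Mayer--Vietoris, it suffices to show that $\RG_V\E\in\fB$ for every divisorial open
$V\subset Y$. Choose a good alteration $(V'',X'')$ of $a^{-1}(V)$ whose morphism $g$ is a projection
$\widehat{\mathbb P}^N\times\PP'\to\PP'$. Then $fg$ gives a good alteration of $V$, and
\[
\RG_{V''}(fg)^!\E\cong\RG_{V''}g^!\big(\RG_{Y'}f^!\E\big)
\]
lies in $\fB$ by stability. Lemma \ref{descent} gives $\RG_V\E\in\fB$.

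The family of stable data containing the complexes of Definition \ref{pot} is thus nonempty. Its
intersection is stable, and consists of complexes overholonomic after any base change by \ref{overhol}.
Since every stable data consists of overcoherent complexes, this intersection is the data defined in
\cite[3.3.1]{Car18}.
\end{proof}

For the last theorem, equip $\V$ and each $\W$ with an automorphism lifting Frobenius. Only morphisms
commuting with these lifts are considered, so that Frobenius structures can be base changed.

\begin{thm}
\label{frob}
Let $\fB_F(\PP)$ be the thick subcategory generated by the overcoherent complexes which admit a Frobenius
structure. Then $\fB_F$ is stable, and its objects have potentially unipotent monodromy.
\end{thm}

\begin{proof}
Let $\E\in\fB_F(\PP)$. Taking a direct sum, we see that $\E$ lies in the thick subcategory generated by a
single overcoherent $F$-complex $\FF$. By \cite[6.2.3]{Car11}, $P$ has a stratification by divisorial
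subvarieties $Y$ such that the cohomology modules of $\RG_Y\FF$ are overconvergent $F$-isocrystals. Fix a
stratum $Y$. Kedlaya's semistable reduction theorem \cite{Ked11}, applied to the direct sum of these
$F$-isocrystals, gives one good alteration on which they all have unipotent monodromy.

Pullback of isocrystals is exact, and unipotent monodromy is preserved by kernels, cokernels and
extensions (\cite[\S 3.2]{Ked07}, \cite[1.17]{Shi10}). Consider the overcoherent complexes $\E'$ such that
the cohomology modules of $\RG_Y\E'$ are isocrystals which become unipotent on this alteration. They form
a thick subcategory. It contains $\FF$, hence $\E$. So $\E$ has potentially unipotent monodromy.

By Theorem \ref{main}, $\fB_F\subset\sat{\fE_0}$. Each operation of Definition \ref{data} therefore sends
generators of $\fB_F$ to overcoherent complexes. As the operations commute with Frobenius
\cite{Ber02,Vir00,Car04}, these complexes are again generators. Stability passes to the thick
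subcategories they generate. For the support condition in (S2), note that if $\E$ has support $S$, then
$\E\cong\RG_S\E$ lies in the thick subcategory generated by the $F$-complex $\RG_S\FF$.
\end{proof}

\begin{rem}
\label{max}
It is also stated in \cite[1.4.15]{Car18}, without proof, that the union $T_{\max}(\fD,\fC)$ of all stable
data between $\fD$ and $\fC$ is stable. The coefficients with potentially unipotent monodromy of that paper
are defined as such a union. We used $\fB_F$ instead because the general statement fails, for instance for
$\fD=\sat{\fE_0}$ and $\fC=\LD{coh}$.

Put $n_1=p$, $n_{k+1}=n_k+p^{n_k^2}$ and $\lambda=\lim n_k\in\Z_p$, so that $v_p(\lambda-n_k)=n_k^2$.
Liouville numbers have Haar measure zero. Hence we can write $\lambda=\alpha+\beta$, where no integer
multiple of $\alpha$ or of $\beta$ is Liouville. By Theorem \ref{main}, the Kummer isocrystals $x^\alpha$
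and $x^\beta$ on $\mathbb G_m\subset\mathbb P^1$ each lie in a stable data containing $\fD$. If their
tensor product $x^\lambda$ lay in a stable data, its pushforward to $\Spf\V$ would be coherent. The
operator $x\partial_x+\lambda$ on $\V[x,x^{-1}]^\dag_\Q$ would then have finite-dimensional cokernel. But
as $S$ runs through pairwise disjoint infinite sets of indices, the overconvergent series
$\sum_{k\in S}(\lambda-n_k)x^{-n_k}$ are linearly independent in this cokernel: a preimage of a nontrivial
combination would have coefficients not tending to $0$.
\end{rem}

\end{document}
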